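\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\wt}{\widetilde}
\newcommand{\Stab}{\operatorname{Stab}}

\begin{document}
\title{Surface subgroups that survive attaching handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a simple $3$--manifold, with boundary of any genus, contains a closed surface group which survives every attachment of handlebodies in which none of finitely many boundary curves bounds a disc. The exceptions can include hyperbolic Dehn fillings.
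\end{abstract}

\maketitle

\section{Introduction}

A basic question about a surface group in a bounded $3$--manifold is whether it survives when the boundary is filled in. Cooper and Long \cite{CL}, and by other methods Li \cite{Li}, showed that all but finitely many Dehn fillings of a one-cusped hyperbolic $3$--manifold contain a closed surface group, built from a surface in the unfilled manifold. Kahn and Markovic \cite{KM} have since found surface groups in all closed hyperbolic $3$--manifolds, so the interest now lies in the survival of a fixed surface. By work of Masters and Zhang \cite{MZ} and Baker and Cooper \cite{BC}, if the boundary consists of tori then one closed surface survives once finitely many slopes are excluded on each torus; see \cite{CF,KW} for the abundance of such surfaces. Here we remove the hypothesis that the boundary consists of tori.

Call a compact connected orientable $3$--manifold $M$ with non-empty boundary \emph{simple} if it is not a ball and contains no essential sphere, disc, annulus or torus. If $M$ lies in the interior of an orientable $3$--manifold $N$, a \emph{meridian} is an essential simple closed curve on $\partial M$ which bounds a disc in $N-\operatorname{int}M$.

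\begin{theorem}\label{main}
Suppose that $M$ is simple. Then there are a subgroup $G\le\pi_1(M)$, isomorphic to the fundamental group of a closed orientable surface of genus at least two, and a finite set $\cC$ of essential simple closed curves on $\partial M$, with the following property.

Whenever $M$ is embedded in the interior of an orientable $3$--manifold $N$ so that no curve of $\cC$ is a meridian, $G$ injects into $\pi_1(N)$. If moreover $N$ is obtained by attaching handlebodies to all of $\partial M$, then $N$ is hyperbolic and the image of $G$ is quasifuchsian.
\end{theorem}

The hyperbolicity of $N$ is due to Lackenby \cite{La}, given geometrization. Easson \cite{Ea} found surface groups in such manifolds for a large class of attaching maps. As far as we know, no fixed surface group was known to survive under a condition of Lackenby's type when $\partial M$ has higher genus. Theorem \ref{main} also covers partial fillings. For example, $G$ survives the addition of a $2$--handle along all but finitely many separating curves.

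Call an element of $\pi_1(M)$ \emph{$\partial$--simple} if it is conjugate to a non-zero power of an essential simple closed curve on $\partial M$. The proof combines two statements.

\begin{theorem}\label{exist}
Suppose that $M$ is simple and has a boundary component of genus at least two. Then there is a simple manifold $Y$ without torus boundary components such that $\pi_1(Y)$ is a subgroup of $\pi_1(M)$ containing no $\partial$--simple element of $\pi_1(M)$.
\end{theorem}

\begin{theorem}\label{survive}
Suppose that $M$ is simple and that $G\le\pi_1(M)$ is finitely generated and contains no $\partial$--simple element.

Then there is a finite set $\cC$ of essential simple closed curves on $\partial M$ such that $G$ injects into $\pi_1(N)$ whenever no curve of $\cC$ is a meridian. If moreover $N-\operatorname{int}M$ is a union of handlebodies, then $N$ is hyperbolic and the image of $G$ is convex cocompact.
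\end{theorem}

\begin{proof}[Proof of \ref{main} from \ref{exist} and \ref{survive}]
If $\partial M$ consists of tori, \cite{MZ,BC} provide a closed surface group $G$ without parabolics. Otherwise let $G$ be the group of a component of $\partial Y$. In both cases \ref{survive} applies.
\end{proof}

The hypothesis on annuli cannot be dropped: a closed surface group in $\Sigma\times I$ has finite index, so it never survives attaching a handlebody. Nor can the exceptions be confined to non-hyperbolic fillings, even in the setting of \cite{CL}:

\begin{theorem}\label{exception}
Every closed orientable hyperbolic $3$--manifold $N$ contains a knot with simple exterior $M$ such that no closed orientable surface subgroup of $\pi_1(M)$ of genus at least two injects into $\pi_1(N)$.
\end{theorem}

Our proof of \ref{survive} is by compactness. It gives no estimate for the lengths of the curves in $\cC$.

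Here is the plan. As the meridians get longer, the holonomies of the filled manifolds accumulate on discrete faithful representations of $\pi_1(M)$, in which only $\partial$--simple elements can be parabolic. Thus $G$ is convex cocompact in every limit, and so it survives. The main task is therefore to avoid all the infinitely many simple curves on $\partial M$ at once. We find a finite covering and a single cohomology class which is non-zero on every lift of every such curve. Simple geodesics are scarce enough that a widely spaced family of lifts of a dual surface still crosses them all. Cutting along this family produces $Y$.

The boundary of $Y$ is a tubed surface, in the tradition of \cite{FF,CLR,CL,Ea}. The cohomology class comes from an idea of Malestein and Putman \cite{MP}, which Klukowski \cite{Kl} extended to closed surfaces. The limiting argument is modelled on those of \cite{NS,BSo}.

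\section{The proof of \ref{exist}}

In this section $M$ is simple and has a boundary component of genus at least two, and $\Gamma=\pi_1(M)$. By Thurston's uniformization theorem we may identify $\wt M$ with the complement in $\HH^3$ of the interiors of a $\Gamma$--invariant family $\cP$ of closed half-spaces and horoballs, whose mutual distances are bounded away from zero. The horoballs correspond to the tori of $\partial M$. Since $\Gamma$ is geometrically finite of infinite covolume, its finitely generated subgroups are geometrically finite \cite[Proposition 7.1]{Mo}. They are also separable \cite{Ag,Wi}.

Distances are measured in $\HH^3$. Let $\pi_P$ be the nearest point projection to $P\in\cP$. It shrinks paths at distance $r$ from $P$ by a factor at least $\cosh r$, and a geodesic segment whose ends have distant projections passes close to both projections. Hence, for $\theta$ large and all $P\ne P'$ in $\cP$:
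\begin{itemize}
\item[(P1)] $\pi_P(P')$ has diameter at most $\theta$.
\item[(P2)] If $d(\pi_P(x),\pi_P(P'))>\theta$, then $d(\pi_{P'}(x),\pi_{P'}(P))\le\theta$.
\end{itemize}
To see (P2), which is an instance of Behrstock's inequality \cite{Be}, note that the segment from $x$ to $\pi_{P'}(x)$ passes close to $P$.

\subsection{Essential surfaces}
By a \emph{lift} of a surface in $M$ we mean a component of its preimage in $\wt M$.

\begin{lemma}\label{surface}
Suppose that $\phi\in H^1(M;\Z)$ is non-zero on $\partial M$. Then there is a properly embedded, oriented, $\pi_1$--injective surface $F$, without closed components, such that $\partial F$ is dual to $\phi|_{\partial M}$. After $\theta$ is enlarged, every lift $\wt F$ and every $P\in\cP$ satisfy:
\begin{itemize}
\item[(F1)] $\wt F\cap\partial P$ is empty or a single line.
\item[(F2)] In the first case $\pi_P(\wt F)$ has diameter at most $\theta$. In the second it lies within $\theta$ of the line.
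\item[(F3)] A point of $\wt M$ on the axis of a loxodromic element of $\Stab(\wt F)$ is within $\theta$ of $\wt F$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider oriented surfaces whose boundary is dual to $\phi|_{\partial M}$. Closed components, discs and annuli may be discarded, since in a simple manifold their boundaries are null-homologous in $\partial M$. Among surfaces with no such components, choose $F$ to minimize $-\chi(F)$ and then to maximize the number of boundary curves. A compression or $\partial$--compression would reduce $-\chi$, so there is none. The loop theorem, applied in $M$ and in its double, gives $\pi_1$--injectivity and (F1).

We claim that if $\wt F$ misses $\partial P$, then $\Stab(\wt F)\cap\Stab(P)$ is trivial. Suppose that $g\ne1$ lies in it. In the tree dual to the lifts of $F$, the pieces meeting $\partial P$ form a subtree, and $g$ fixes the path from this subtree to the edge $\wt F$. Replace $\wt F$ by the first edge of that path. We obtain a singular annulus, in $M$ cut along $F$, from a curve on $F$ to a curve on $\partial M$. The first curve is not peripheral in $F$, for otherwise $g$ would stabilise two members of $\cP$, contrary to (P1).

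By the enclosing theorem for the characteristic submanifold \cite[Chapter IX]{Ja}, there is then an embedded annulus from an essential non-peripheral simple curve on $F$ to $\partial M$, otherwise disjoint from $F$. As in \cite[Lemma 2.1]{CL}, surger $F$ along it. This preserves $\chi(F)$ and $[\partial F]$, creates no disc or annulus, and adds two boundary curves. That contradicts the choice of $F$ and proves the claim.

The group $\Stab(\wt F)$ is geometrically finite and acts cocompactly on $\wt F$. So points of the closed convex hull of $\wt F$ at bounded distance from $\wt M$ are at bounded distance from $\wt F$. This gives (F3).

Unless $\pi_P(\wt F)$ has uniformly bounded diameter, each of its points is close to a geodesic joining two points of $\wt F$, and hence within a uniform distance $r$ of $\wt F$. Only finitely many $\Stab(\wt F)$--orbits in $\cP$ come within $r$ of $\wt F$. For each such $P$, the set of points of $\partial P$ within $r$ of $\wt F$ is compact modulo $\Stab(\wt F)\cap\Stab(P)$. This group is trivial if $\wt F$ misses $\partial P$, and otherwise preserves the line $\wt F\cap\partial P$. Now (F2) follows.
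\end{proof}

\subsection{Cutting along a sparse family}
Fix $F$ as in Lemma \ref{surface} and put $R=20\theta$. A family $\cF$ of lifts of $F$ is \emph{sparse} if any two are at distance at least $R$. The pieces of $\wt M$ cut along $\cF$ are its \emph{chambers}.

A line $\wt F\cap\partial P$ stays a bounded distance from a geodesic of the hyperbolic or Euclidean plane $\partial P$. We say that a geodesic of $\partial P$ \emph{crosses} $\wt F$ if it meets that geodesic transversely.

\begin{lemma}\label{cut}
Suppose that $\cF$ is sparse, is invariant under a finite index subgroup $\Gamma_2\le\Gamma$, and meets every horoball of $\cP$. Let $\wt Y$ be a chamber, and let $Y$ be its quotient by its stabiliser in $\Gamma_2$. Then:
\begin{enumerate}
\item No element of $\pi_1(Y)$ translates along a geodesic of $\partial\wt M$ which crosses a member of $\cF$.
\item $Y$ is simple and has no torus boundary component.
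\item An element of $\pi_1(Y)$ which is $\partial$--simple in $M$ is $\partial$--simple in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g\in\Gamma_2$ translates along such a geodesic, then by (F1) the members of $\cF$ which it crosses form a line in the tree dual to $\cF$. Since $g$ translates along this line, it stabilises no chamber. This is (1).

A rank two abelian subgroup of $\Gamma$ stabilises a horoball, so by (1) $\pi_1(Y)$ contains none. Also $Y$ is compact and irreducible. For (2) it remains to show that $\partial Y$ is incompressible and that there is no essential annulus.

Form a bipartite graph on $\cP\cup\cF$, joining two sets when they meet. Let $P_1,F_1,P_2,\dots,P_k$ be a path without backtracking, and put $\ell_i^-=F_{i-1}\cap\partial P_i$ and $\ell_i^+=F_i\cap\partial P_i$. These lines are at least $R$ apart. By (P1) and (F2), $\pi_{P_i}(P_{i\pm1})$ lies within $2\theta$ of $\ell_i^\pm$. We claim that for $x\in P_1$ and $i\ge2$,
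\begin{equation}\label{chain}
\pi_{P_i}(x)\text{ is within $\theta$ of }\pi_{P_i}(P_{i-1}),\text{ and so within $3\theta$ of }\ell_i^-.
\end{equation}
This is clear for $i=2$. If it holds for $i$, then $\pi_{P_i}(x)$ is at least $R-5\theta$ from $\pi_{P_i}(P_{i+1})$, and (P2) gives it for $i+1$. By \eqref{chain}, $P_i\neq P_1$. Hence the graph is a forest.

Let $\Omega$ be a component of $\partial\wt Y$. It is a union of members of $\cF$ and of regions $\wt Y\cap\partial P$, glued along lines. By (F1) each such region is connected, and if it lies in $\Omega$ we say that $P$ \emph{belongs} to $\Omega$. Thus $P$ belongs to at most one component. The pieces of $\Omega$ are simply connected and are glued in the pattern of a subtree of the forest. So $\Omega$ is a plane, and $\partial Y$ is incompressible.

Next we show that
\begin{equation}\label{small}
\text{if $P$ does not belong to $\Omega$, then }\operatorname{diam}\pi_P(\Omega)\le7\theta .
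\end{equation}
No member of $\cF$ in $\Omega$ meets $P$, so each piece of $\Omega$ has projection of diameter at most $\theta$. Take a path $P_1,F_1,\dots,P_k$ in the tree of $\Omega$, and points $x\in P_1$, $x'\in P_k$. For $1<i<k$, the set $\pi_{P_i}(P)$ is at least $(R-\theta)/2$ from one of the lines $\ell_i^\pm$. By \eqref{chain}, applied in both directions, it is more than $\theta$ from $\pi_{P_i}(x)$ or from $\pi_{P_i}(x')$. By (P2), $\pi_P(P_i)$ therefore comes within $\theta$ of $\pi_P(x)$ or of $\pi_P(x')$. The first alternative holds for $i=1$ and the second for $i=k$. Passing through consecutive indices at which the alternative changes, we get $d(\pi_P(x),\pi_P(x'))\le5\theta$. Every member of $\cF$ in $\Omega$ meets a set belonging to $\Omega$, so \eqref{small} follows.

An essential annulus in $Y$ gives an element $g\ne1$ stabilising two distinct components $\Omega,\Omega'$ of $\partial\wt Y$. Pick $x\in\Omega'$, and consider the action of $g$ on the tree of $\Omega$.

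If $g$ stabilises some $P$ belonging to $\Omega$, then the points $\pi_P(g^nx)$ form an unbounded set. This contradicts \eqref{small} for $\Omega'$.

Suppose that $g$ translates along a line $\dots,P_0,F_0,P_1,\dots$ in the tree, and take $x_0\in P_0$. By \eqref{chain}, as $n\to\pm\infty$ the point $\pi_{P_0}(g^nx_0)$ stays in a bounded set within $3\theta$ of $\ell_0^\pm$. So the distance from $g^nx_0$ to $P_0$ tends to infinity, and the distance between $\pi_{P_0}(g^nx_0)$ and $\pi_{P_0}(g^nx)$ tends to zero. Hence $\pi_{P_0}(\Omega')$ has diameter at least $R-6\theta$, again contradicting \eqref{small}.

By symmetry, the only case left is that $g$ stabilises members of $\cF$ in both $\Omega$ and $\Omega'$. These are distinct, since $\wt Y$ lies on one side of each. If $g$ were parabolic, by (F2) its horoball would belong to $\Omega$, which we have excluded. So $g$ is loxodromic. Its axis meets $\wt M$, and (F3) puts the two members within $2\theta$ of each other. This contradicts sparseness and proves (2).

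For (3), suppose that $g\in\pi_1(Y)$ is $\partial$--simple in $M$ and stabilises $P$. Then $\wt Y$ meets $\partial P$. Otherwise the member of $\cF$ adjacent to $\wt Y$ which separates it from $\partial P$ would be $g$--invariant and disjoint from $P$, contrary to (F2). Now $g$ is a power of a lift of a simple closed curve to the boundary of $M_2=\wt M/\Gamma_2$. That lift is simple, and since $g$ preserves the region $\wt Y\cap\partial P$ it can be isotoped into $\partial Y\cap\partial M_2$.
\end{proof}

\subsection{The covering}
Let $\cT$ be the tree dual to all the lifts of $F$. Call a $\Gamma$--invariant set $\cB$ of geodesics in $\partial\wt M$ \emph{thin} if:
\begin{itemize}
\item[(B1)] Each member of $\cB$ crosses a bi-infinite sequence of lifts of $F$, and consecutive lifts are a uniformly bounded distance apart. By (F1), the sequence is a line in $\cT$.
\item[(B2)] The number of $\Gamma$--orbits of segments of length $n$ in these lines is bounded by a polynomial in $n$.
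\end{itemize}

\begin{lemma}\label{select}
If $\cB$ is thin, then there is a sparse family $\cF$, invariant under a finite index subgroup of $\Gamma$, such that every member of $\cB$ crosses a member of $\cF$.
\end{lemma}

\begin{proof}
Let $R_1$ exceed both $R$ and the bound in (B1). There are finitely many orbits of pairs of distinct lifts within distance $R_1$ of each other. In particular, such pairs are within some distance $\rho$ as edges of $\cT$. By separability of the stabilisers of lifts, there is a finite covering $M_1$ of $M$ in which the two lifts of each such pair cover different components of the preimage of $F$. Let $\cG$ be the finite graph dual to that preimage. The lines of (B1) project to paths in $\cG$ without backtracking, and these paths have at most $q(n)$ subpaths of length $n$, for some polynomial $q$.

Choose $\Delta$ so that in any covering of $\cG$ at most $\Delta$ edges lie within distance $\rho$ of a given edge. Fix a large $n$ and a finite covering $\cG'\to\cG$ of girth greater than $n$. It pulls back to a finite covering $M_2\to M_1$, in which the components of the preimage of $F$ are the edges of $\cG'$.

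Mark the edges of $\cG'$ independently with probability $1/2$. \emph{Select} an edge if it is the only marked edge within distance $\rho$ of itself. This happens with probability at least $2^{-\Delta}$. Let $\cF$ consist of the lifts lying over selected edges. Two lifts within distance $R$ give distinct edges of $\cG'$ within distance $\rho$, so $\cF$ is sparse.

Let $w$ be the image in $\cG'$ of a segment of length $n$ in one of our lines. Its edges are distinct, and at least $n/\Delta^2$ of them are pairwise more than $2\rho$ apart. So the event that $w$ contains no selected edge has probability at most
$$p_n=(1-2^{-\Delta})^{n/\Delta^2}.$$
Each edge of $\cG'$ lies in at most $nq(n)$ such paths. Hence this event is mutually independent of all but at most $d_n=n^2\Delta^2q(n)$ of the others. For large $n$ we have $e\,p_n(d_n+1)\le1$. By the Lov\'asz local lemma \cite{AS}, there is then a marking for which none of the events occurs.
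\end{proof}

\subsection{Constructing the subgroup}
The surface $F$ will be supplied by the next result, whose proof is postponed to Section \ref{classproof}.

\begin{theorem}\label{class}
Suppose that $M$ has no torus boundary component. Then there are a finite covering $M'$ and a class $\phi\in H^1(M';\Z)$ which is non-zero on every element of $\pi_1(M')$ that is $\partial$--simple in $M$.
\end{theorem}

\begin{lemma}\label{thin}
In this situation let $F\subset M'$ be given by Lemma \ref{surface}. Then the set $\cB$ of lifts to $\partial\wt M$ of simple closed geodesics of $\partial M$ is thin.
\end{lemma}

\begin{proof}
Let $c$ be the union of the closed geodesics in $\partial M'$ homotopic to curves of $\partial F$. By the choice of $\phi$, every closed lift to $\partial M'$ of a simple closed geodesic of $\partial M$ crosses $c$ transversely. We claim that there is a $D$ such that every segment of length $D$ in such a lift does so.

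If not, take a Hausdorff limit of simple closed geodesics on $\partial M$. We obtain a lamination with a leaf which has a lift to $\partial M'$ not crossing $c$. The closure of this lift contains a minimal lamination $\lambda'$, which does not cross $c$ and projects onto a minimal lamination $\lambda$ in $\partial M$. We have just seen that $\lambda$ is not a closed curve. So it fills a subsurface $Z$ with geodesic boundary.

Let $Z'$ be the component of the preimage of $Z$ containing $\lambda'$. The preimage of $\lambda$ in $Z'$ is a disjoint union of minimal laminations, and it crosses every closed geodesic which enters the interior of $Z'$. The boundary of the subsurface filled by $\lambda'$ crosses none of these laminations. So $\lambda'$ fills $Z'$, and $c$ misses the interior of $Z'$. Then a lift to $Z'$ of a simple closed geodesic in $Z$ does not cross $c$. This contradiction proves the claim, and with it (B1).

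Tile each plane of $\partial\wt M$ by translates of a compact fundamental polygon. A segment of length $n$ in one of our lines in $\cT$ is determined by its first and last edges, and these are crossed by a simple geodesic segment of length at most $Dn$. By Birman and Series \cite{BS}, up to the group action there are only polynomially many possibilities for the pair of tiles containing the ends of such a segment. Each tile accounts for boundedly many lifts of $F$. This gives (B2).
\end{proof}

\begin{proof}[Proof of \ref{exist}]
Suppose first that $M$ has no torus boundary component. Apply Lemmas \ref{select} and \ref{cut} to the manifold $M'$, the surface $F$ and the set $\cB$ of Lemma \ref{thin}. The resulting manifold $Y$ is simple without torus boundary. Every $\partial$--simple element of $\Gamma$ translates along a member of $\cB$, so by Lemma \ref{cut}(1) none lies in $\pi_1(Y)$.

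Now suppose that $\partial M$ contains tori. Each has non-zero image in $H_1(M;\mathbb Q)$, so a generic class $\phi$ is non-zero on all of them. Take $F$ from Lemma \ref{surface}, and on each torus choose a closed geodesic on which $\phi$ is non-zero. The lifts of these finitely many curves form a thin set. Lemma \ref{select} gives a sparse family meeting every horoball, and Lemma \ref{cut} gives a simple manifold $Y_1$ without torus boundary. Apply the previous paragraph to $Y_1$, obtaining $Y$. By Lemma \ref{cut}(3), $\pi_1(Y)$ contains no element which is $\partial$--simple in $M$.
\end{proof}

\subsection{The proof of Theorem \ref{class}}\label{classproof}
We begin with one surface. The lemma is a form of the results of \cite{MP,Kl}, and we include a direct proof.

\begin{lemma}\label{onesurface}
Let $\Sigma$ be a closed orientable surface of genus at least two, and let $p\equiv1\pmod 3$ be prime. There are a finite index subgroup $\Lambda\le\pi_1(\Sigma)$ and a homomorphism $\psi\colon\Lambda\to\Z$ with the following property. If $g$ is freely homotopic to an essential simple closed curve and $g^k$ is its least positive power in $\Lambda$, then $p$ does not divide $\psi(g^k)$.
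\end{lemma}

\begin{proof}
Let $\Sigma_1\to\Sigma$ be the covering with group $Q=H_1(\Sigma;\Z/3)$. Then $H^1(\Sigma_1;\Fp)$ is a sum of eigenspaces, indexed by the characters $\chi\colon Q\to\Fp^*$. The cup product pairs the eigenspace of $\chi$ only with that of $\chi^{-1}$, and $\chi\ne\chi^{-1}$ unless $\chi$ is trivial. Choose one character from each non-trivial pair $\{\chi,\chi^{-1}\}$, and let $V$ be the sum of the chosen eigenspaces. It is isotropic.

Let $b$ be an essential simple closed curve on $\Sigma$, and let $\tilde b$ be a component of its preimage. We claim that some class in $V$ is non-zero on $\tilde b$. Every component of $\Sigma-b$ has positive genus. So there is a character $\chi$ which is trivial on $b$ and non-trivial on each of these components. The cycle
$$z_\chi=\sum_{u\in Q}\chi(u)\,u\tilde b$$
is non-zero as a chain. If it were null-homologous, it would bound a combination of the regions complementary to the preimage of $b$. By averaging, this combination could be taken to transform under $Q$ in the same way as $z_\chi$. But $\chi$ is non-trivial on the stabiliser of every region, so the combination would vanish. Thus $[z_\chi]\neq0$, and likewise $[z_{\chi^{-1}}]\ne0$. One of these classes pairs non-trivially with $V$. Since $V$ is $Q$--invariant, the claim follows.

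The mapping class group of $\Sigma_1$ maps onto the symplectic group over $\Fp$, so it is transitive on Lagrangian subspaces. Hence all the classes of $V$ extend over some handlebody bounded by $\Sigma_1$. We obtain a map from $\pi_1(\Sigma_1)$ onto a free group with basis $x_1,\dots,x_h$, under which every curve $\tilde b$ has non-zero image in homology with coefficients $\Fp$.

Let $n\ge h$ be a power of $p$, let $E$ be the field with $p^n$ elements, and choose $e_1,\dots,e_h\in E$ linearly independent over $\Fp$. Consider the finite ring of polynomials in $t$ over $E$, with the relations $te=e^pt$ for $e\in E$ and $t^{n+1}=0$. Send $x_i$ to the unit $1+e_it$. Then each $\tilde b$ is sent to a unit $v=1+et+\cdots$ with $e\ne0$. If $m$ is a power of $p$, then
$$v^m=1+(v-1)^m=1+e^{1+p+\dots+p^{m-1}}t^m+\cdots .$$
The units with constant term $1$ form a $p$--group. So the least positive power of $v$ in the normal subgroup $1+Et^n$ is $v^n$. Its coefficient of $t^n$ is the norm of $e$, a non-zero element of $\Fp$.

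Let $\Lambda\le\pi_1(\Sigma_1)$ be the preimage of $1+Et^n$. The coefficient of $t^n$ is a homomorphism $\Lambda\to E$. Compose it with a linear map $E\to\Fp$ which is the identity on $\Fp$. Since $H_1(\Lambda;\Z)$ is free abelian, the composite lifts to $\psi\colon\Lambda\to\Z$.
\end{proof}

\begin{proof}[Proof of \ref{class}]
The double of $M$ is a closed hyperbolic manifold. By \cite{Ag,Wi,HW}, every quasiconvex subgroup of its fundamental group is a retract of a finite index subgroup. So each boundary group of $M$ is a retract of a finite index subgroup of $\Gamma$. Let $\Gamma_0$ be the intersection of all conjugates of these finitely many subgroups.

Let $\Pi_1,\dots,\Pi_s$ be the stabilisers in $\Gamma$ of representatives of the $\Gamma_0$--orbits in $\cP$. For each $j$ we have a homomorphism $r_j\colon\Gamma_0\to\Pi_j$ which is the identity on $\Gamma_0\cap\Pi_j$. Choose distinct primes $p_j\equiv1\pmod 3$, and apply Lemma \ref{onesurface} to $\Pi_j$ and $p_j$, obtaining $\Lambda_j$ and $\psi_j$. Let $M'$ correspond to $\Gamma'=\bigcap_j r_j^{-1}(\Lambda_j)$, put $d=[\Gamma:\Gamma']$, and define on $\Gamma'$
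$$\phi=\sum_j\Big(\prod_{l\ne j}p_l^{\,d}\Big)\,\psi_j\circ r_j .$$

Suppose that $g\in\Gamma$ is conjugate to an essential simple closed curve on $\partial M$. Let $g^m$ be its least positive power in $\Gamma'$, so that $m\le d$. For some $j$ we can write $g=ag_1a^{-1}$, where $a\in\Gamma_0$ and $g_1\in\Pi_j$ represents a simple closed curve. Then $r_j(g^m)=g_2^m$, where $g_2=r_j(a)g_1r_j(a)^{-1}$ also represents a simple closed curve. If $g_2^k$ is the least positive power of $g_2$ in $\Lambda_j$, then $k$ divides $m$ and
$$\psi_j(r_j(g^m))=(m/k)\,\psi_j(g_2^k).$$
This is not divisible by $p_j^{\,d}$, whereas all the other terms of $\phi(g^m)$ are. Hence $\phi(g^m)\ne0$.
\end{proof}

\section{The proof of \ref{survive}}

Now $M$ is any simple manifold and $\Gamma=\pi_1(M)$. Give each component $\Sigma_i$ of $\partial M$ a hyperbolic or flat metric. We shall take $\cC$ to be the set of essential simple closed curves of length at most $L$, for a suitable $L$. Given an embedding $M\subset N$, put $X=N-\operatorname{int}M$, and let $K_i$ be the kernel of the map from $\pi_1(\Sigma_i)$ to the fundamental group of the adjacent component of $X$.

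\subsection{Meridians}
\begin{lemma}\label{short}
If $K_i$ is non-trivial, a shortest essential loop in $K_i$ is a meridian.
\end{lemma}

\begin{proof}
This is a standard form of the loop theorem. The covering of $\Sigma_i$ corresponding to $K_i$ lies in the boundary of a simply connected $3$--manifold, so it is planar. Its shortest closed geodesics are simple. Two distinct ones are disjoint, since otherwise they would cross twice and an exchange of arcs would give a shorter essential loop. So each covers a simple closed curve in $\Sigma_i$, which bounds a disc in $X$ by the loop theorem.
\end{proof}

The boundary groups of $M$ are relatively quasiconvex and form a malnormal family containing the cusp groups. So $\Gamma$ is hyperbolic relative to them \cite{Ya}. Write $\overline\Gamma$ for the quotient of $\Gamma$ by the normal closure of the $K_i$. Osin's filling theorem \cite[Theorem 1.1]{Os}, together with Lemma \ref{short}, gives:
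\begin{itemize}
\item[($*$)] For each finite $S\subset\Gamma$ there is an $L$ such that, if all meridians are longer than $L$, then $S$ and each $\pi_1(\Sigma_i)/K_i$ inject into $\overline\Gamma$.
\end{itemize}

\subsection{The case that $X$ is a union of handlebodies}
In this case $\pi_1(N)=\overline\Gamma$. Lackenby \cite{La} shows that if the meridians avoid a certain finite set of curves, then $N$ is irreducible and $\pi_1(N)$ is infinite and word hyperbolic. By geometrization, $N$ is then hyperbolic.

\begin{proposition}\label{handle}
There is an $L$ such that, if $X$ is a union of handlebodies and all meridians are longer than $L$, then $G$ maps isomorphically onto a convex cocompact subgroup of $\pi_1(N)$.
\end{proposition}

\begin{proof}
Suppose not. Take counterexamples $N_n$, all hyperbolic, in which the length of the shortest meridian tends to infinity. Their holonomies give representations $\rho_n\colon\Gamma\to PSL(2,\mathbb C)$ with discrete torsion-free image. By ($*$), each $g\ne1$ has $\rho_n(g)\ne1$ for large $n$. The Margulis lemma therefore shows:
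\begin{itemize}
\item[($**$)] If, for all large $n$, the elements $\rho_n(g)$ and $\rho_n(h)$ move a common point by less than the Margulis constant, then $g$ and $h$ commute.
\end{itemize}

We claim that, after conjugation, a subsequence converges. Otherwise a rescaled limit gives an action of $\Gamma$ on an $\mathbb R$--tree without a global fixed point \cite{Bes}. Isometries of $\HH^3$ which nearly preserve a long oriented segment nearly commute at its midpoint. So, by ($**$), any two commutators in the stabiliser of an arc commute. Arc stabilisers are thus solvable, and hence abelian. By Morgan and Shalen \cite{MS}, the fundamental group of a simple manifold has no such action. This proves the claim. Let $\rho$ be the limit.

The representation $\rho$ is discrete and faithful. For if $\rho(g)$ is close enough to the identity, then by ($**$) $g$ commutes with its conjugates by each of a finite set of generators of $\Gamma$. Since $\Gamma$ is a non-elementary torsion-free Kleinian group, this forces $g=1$.

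The manifold $W=\HH^3/\rho(\Gamma)$ has a compact core which meets each cusp in an incompressible annulus or torus in its boundary \cite{Mc}. Since $M$ is simple, Johannson's theorem \cite{Jo} shows that the homotopy equivalence from $M$ to this core is homotopic to a homeomorphism. So only $\partial$--simple elements can be parabolic under $\rho$, and $\rho(G)$ has no parabolics.

Suppose that $\rho(G)$ is geometrically infinite. By tameness \cite{AgT,CG} and the covering theorem \cite{Ca}, there are two possibilities. The first is that $W$ has finite volume and $\rho(G)$ contains a virtual fibre group. Since $W$ is not closed, this group would contain parabolics. The second is that $G$ contains a finite index subgroup of the group of a degenerate end of $W$ with its cusps removed. The latter is the group of an essential subsurface of $\partial M$, so $G$ would contain a $\partial$--simple element. Both are impossible.

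Thus $\rho(G)$ is convex cocompact, that is, an orbit map $G\to\HH^3$ is a quasi-isometric embedding. This is an open condition on representations, and it implies faithfulness because $G$ is torsion-free. So $\rho_n|_G$ is faithful and convex cocompact for large $n$, a contradiction.
\end{proof}

\subsection{The general case}
Choose $L$ as in Proposition \ref{handle}, large enough also for Lackenby's theorem and for ($*$) with $S=\emptyset$. Let $M\subset N$ be any embedding in which all meridians are longer than $L$.

By van Kampen's theorem, $\pi_1(N)$ is the fundamental group of a graph of groups. The vertex groups are $\overline\Gamma$ and the groups of the components of $X$, and the edge groups are the $\pi_1(\Sigma_i)/K_i$. All the edge maps are injective, by ($*$) and the definition of $K_i$. So $\overline\Gamma$ injects into $\pi_1(N)$, and it suffices to show that $G$ injects into $\overline\Gamma$.

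By the loop theorem, $\pi_1(\Sigma_i)/K_i$ is the fundamental group of a compression body $C_i$ with outer boundary $\Sigma_i$. It is the free product of a free group and the groups of the inner boundary components. The finitely many essential loops of length at most $L$ on $\Sigma_i$ are non-trivial in it, by Lemma \ref{short}. Write them in normal form.

Each inner boundary component bounds handlebodies whose meridians avoid any given finite set of curves. This is clear for a torus. In higher genus it follows from the existence of Heegaard splittings of arbitrarily large distance \cite{He}. By Lemma \ref{short}, we can therefore fill the inner boundary of $C_i$ with handlebodies in which none of the finitely many syllables of our normal forms dies.

The result is a handlebody $H_i$ with boundary $\Sigma_i$, all of whose meridians are longer than $L$. By Proposition \ref{handle}, $G$ injects into $\pi_1(M\cup\bigcup_iH_i)$. This group is a quotient of $\overline\Gamma$, so $G$ injects into $\overline\Gamma$. This completes the proof of \ref{survive}. \qed

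\section{The proof of \ref{exception}}

Choose non-trivial generators $s_1,\dots,s_r$ of $\pi_1(N)$ with $s_i\ne s_j^{\pm1}$ for $i\ne j$. Start with a small unknot in $N$. For each $i$, push a finger along $s_i$ and clasp it once with the knot. The resulting knot $K$ is null-homotopic, so its preimage in $\HH^3$ consists of closed curves $g\wt K$, one for each $g\in\pi_1(N)$. By construction,
\begin{equation}\label{link}
\operatorname{lk}(g\wt K,gs_i\wt K)=\pm1\quad\text{for all $g$ and $i$.}
\end{equation}
By Myers \cite{My}, $K$ is concordant to a knot with hyperbolic exterior. A concordance lifts to disjoint annuli in $\HH^3\times I$, so it preserves \eqref{link}. We may therefore assume that the exterior $M$ of $K$ is simple.

Suppose that $S$ is a closed orientable surface of genus at least two and that $f\colon S\to M$ is $\pi_1$--injective as a map into $N$. It lifts to a proper map $\tilde f\colon\mathbb R^2\to\HH^3$ which misses every $g\wt K$. Let $I(g,h)$ be the intersection number of $\tilde f$ with an arc from $g\wt K$ to $h\wt K$. This is independent of the arc, and $I(g,h)+I(h,k)=I(g,k)$.

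For $g\ne h$, take compact Seifert surfaces $V$ and $V'$ for $g\wt K$ and $h\wt K$, in general position. Then $V\cap V'$ is an oriented $1$--manifold which runs from one curve to the other $\pm\operatorname{lk}(g\wt K,h\wt K)$ times algebraically. Its intersection number with $\tilde f$ is thus
$$\pm\operatorname{lk}(g\wt K,h\wt K)\,I(g,h).$$
This is also the intersection number of the compact cycles $\tilde f^{-1}(V)$ and $\tilde f^{-1}(V')$ in the plane, which is zero. By \eqref{link} and additivity, $I$ vanishes identically.

On the other hand, the covering of $N$ corresponding to $\pi_1(S)$ is homeomorphic to $S\times\mathbb R$ \cite{Bo}, and $f$ lifts to a homotopy equivalence into it. Every point of the covering is a bounded distance from a lift of $K$. So there are lifts of $K$ arbitrarily far out in each end, and an arc joining two of them has intersection number $\pm1$ with the lifted surface. Lifting this arc to $\HH^3$ gives $I(g,h)=\pm1$ for some $g$ and $h$, a contradiction. \qed

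\end{document}
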